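\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\bro}{{\boldsymbol{\rho}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\fun}{C^{\infty}}

\numberwithin{equation}{section}

\title{On the universality of the Batalin--Vilkovisky operator}
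\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}\footnotesize
We show that the original Batalin--Vilkovisky operator
$\D_0=\sum\p^2/\p x^i\p\theta_i$ contains all the others. Let $\D$ be an
odd operator of order at most two on a connected supermanifold $M$ of
dimension $m|n$, with $\D^2=0$ and $\D1=0$; its bracket may degenerate
arbitrarily. Then there is a surjective submersion
$\phi\colon\R^{k|k}\to M$, $k=m+n+1$, such that $\D_0\phi^*=\phi^*\D$.
The number $k$ is optimal, and the germ of $\phi$ is unique up to
stabilization. There are versions for operators on half-densities and for
operators with non-zero square. As a consequence, the master groupoid of
any connected odd Poisson manifold is a full subgroupoid of that of flat
space. We also prove that the modular class of $M$ vanishes if and only if
$M\times\R^{1|1}$ has a volume form whose Laplacian has square zero, and
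that the factor $\R^{1|1}$ cannot be omitted.
\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this paper is the relation between odd Laplace operators on
arbitrary odd Poisson manifolds and the canonical operator of odd
symplectic geometry. The main result is an analog of Lie's third theorem
for Batalin--Vilkovisky (BV) algebras: \textit{every BV algebra structure
on the functions on a connected supermanifold of dimension $m|n$ makes them
a subalgebra of the BV algebra of multivector fields on $\R^{m+n+1}$, with
the Euclidean divergence as the operator} (Theorem~\ref{thmmain}). The
dimension cannot be lowered (Proposition~\ref{propsharp}), and locally the
embedding is stably unique (Theorem~\ref{thmunique}).

In the symplectic case, odd Laplacians were classified by
Schwarz~\cite{schwarz} and Khudaverdian~\cite{khud}. Locally there is only
one operator of square zero, and on half-densities it is canonical.
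Khudaverdian and Voronov~\cite{kv} passed to arbitrary odd Poisson
brackets, for which there is no local normal form. They found two new
objects: the ``master groupoid'', whose orbits parametrize Laplacians on
half-densities, and the modular class, represented by the square
$\D_{\bro}^2$ of the Laplacian attached to a volume form $\bro$.

We show that this theory is a quotient of the symplectic one. Each
$\D_{\bro}$ is the restriction of a Laplacian on flat space to a subalgebra
of functions, the modular field is the projection of a Hamiltonian field,
and the master groupoid embeds in that of flat space
(Theorem~\ref{thmgeneral} and Corollary~\ref{corgroupoid}).

The same method applies to the question, raised in~\cite{kv2}, of whether
there is an orbit of volume forms with $\D_{\bro}^2=0$. The modular class
is an obstruction, and Khudaverdian and Peddie~\cite{kp} showed that it can
be non-zero, answering a question of~\cite{kv}. We prove that it is not the
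only obstruction (Example~\ref{exorbit}), but that it becomes the only one
after a single pair of Darboux coordinates is added
(Theorem~\ref{thmmodular}).

\textit{Remark.} For even Poisson brackets, symplectic realizations go back
to Lie. Their local existence and uniqueness were proved by
Weinstein~\cite{weinstein}; for global constructions
see~\cite{karasev,cm}. The map $\phi$ of subsection~\ref{subsecgeneral} is
the odd counterpart of Karasev's realization map (see~\cite{cd}), and
Lemma~\ref{lmpoisson} is the odd counterpart of Weinstein's uniqueness
theorem. Local odd symplectic groupoids, and closed kernels supported on
Lagrangian relations, were used by \v{S}evera~\cite{severa}. The use of
Moser's method for solutions of the master equation comes
from~\cite{schwarz,khud}. So we claim no novelty for realizing the
\textit{bracket}. What is new, to our knowledge, is the realization of the
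\textit{operator}. The bracket does not determine the operator, and the
operator may need more dimensions. The idea is to treat the graph of
$\phi$ as a gauge fixing and to apply the BV argument for gauge
independence.

\section{Some facts about odd Laplace operators}

Supermanifolds are smooth, real and second countable, and all commutators
are graded. The parity of $f$ is denoted by $\tilde f$. An even function is
called \textit{positive} if its restriction to the underlying manifold is
positive. Volume forms are densities with positive coefficient, so no
orientation is needed. We use without comment the standard theorems on
flows of even vector fields, the Frobenius theorem and the change of
variables in the Berezin integral; see~\cite{dm}.

\subsection{Operators and brackets}

\begin{de}
An \textit{odd Laplace operator} on $M$ is an odd differential operator
$\D$ on functions, of order $\leq2$, such that $\D1=0$ and $\D^2$ has order
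$\leq1$. Thus $\D^2$ is a vector field. If $\D^2=0$, we call $\D$ a
\textit{BV operator}.
\end{de}

For a function $f$, define a vector field $X_f$ and a bracket by
\begin{equation}\label{eqxf}
    [\D,f]=X_f+(\D f),\qquad \{f,h\}=(-1)^{\tilde f+1}X_fh .
\end{equation}
Then $X_fh=[[\D,f],h]$. The Jacobi identity for commutators, together with
$[[\D^2,f],h]=0$, gives
\begin{equation}\label{eqjacobi}
    X_fh=(-1)^{\tilde f\tilde h}X_hf,\qquad [X_f,X_h]=X_{\{f,h\}} .
\end{equation}
Hence $\{\ ,\ \}$ is an odd Poisson bracket. Two odd Laplace operators with
the same bracket differ by a vector field.

Conversely, take an odd Poisson bracket and a volume form $\bro$, and put
$\D_{\bro}f=\frac12\Div_{\bro}X_f$. (This is one half of the operator
in~\cite{kv}.) We need the following facts from~\cite{kv}; see
also~\cite{ksm}. The operator $\D_{\bro}$ is an odd Laplace operator with
the given bracket. It is formally self-adjoint with respect to $\bro$, and
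the vector field $\D_{\bro}^2$ preserves $\bro$. For a positive function
$h$,
\begin{equation}\label{eqchange}
    \D_{h^2\bro}=h^{-1}\circ\D_{\bro}\circ h-h^{-1}(\D_{\bro}h).
\end{equation}
The \textit{master groupoid} has the volume forms as its objects, and one
arrow $\bro\to h^2\bro$ whenever $\D_{\bro}h=0$. The \textit{modular class}
is the class of $\D_{\bro}^2$ modulo Hamiltonian vector fields. It does not
depend on $\bro$.

We shall also meet odd operators $L$ of order $\leq2$ with $L1\neq0$. Write
$L=\D+F$, where $F=L1$ is an odd function. Then
\begin{equation}\label{eqlsquare}
    L^2=\D^2+X_F+(\D F).
\end{equation}
In particular, if $L^2=0$, then $\D$ is an odd Laplace operator.

\subsection{Transport along Hamiltonian flows}

Let $\D$ be an odd Laplace operator and let $H_s$, $0\leq s\leq1$, be a
smooth family of odd functions. The fields $X_{H_s}$ are even. Consider
their flow $\f_s$, so that $\frac{d}{ds}\f_s^*=\f_s^*\circ X_{H_s}$, on an
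open set where it exists for all $s\in[0,1]$. Put
\begin{equation}\label{equ}
    U_sa=J_s\,\f_s^*a,\qquad
    J_s=\exp\int_0^s\f_r^*(\D H_r)\,dr .
\end{equation}

\begin{lm}\label{lmtransport}
We have
\begin{equation}\label{eqtransport}
    U_1\circ\D=(\D-c)\circ U_1,\qquad\text{where}\quad
    c=\int_0^1\f_s^*(\D^2H_s)\,ds .
\end{equation}
In particular, $\f_1$ preserves the bracket.
\end{lm}
\begin{proof}
By~\eqref{eqxf}, $\frac{d}{ds}U_s=U_s\circ K_s$ with $K_s=[\D,H_s]$. The
operator $[\D,K_s]=[\D^2,H_s]$ is multiplication by the function
$\D^2H_s$. Therefore
\[
    \frac{d}{ds}\bigl(U_s\D U_s^{-1}\bigr)=U_s[K_s,\D]U_s^{-1}
    =-\f_s^*(\D^2H_s).
\]
Integration gives~\eqref{eqtransport}. The last assertion follows by taking
double commutators with functions.
\end{proof}

\subsection{The flat operator}

On $\R^{k|k}$ with coordinates $x^i,\theta_i$ consider the operator
of~\cite{bv},
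\[
    \D_0=\sum_{i=1}^k\frac{\p^2}{\p x^i\,\p\theta_i}.
\]
If functions on $\R^{k|k}=\Pi T^*\R^k$ are read as multivector fields on
$\R^k$, then $\D_0$ is the divergence. Integration by parts gives
\begin{equation}\label{eqgreen}
    \int(\D_0a)\,b=(-1)^{\tilde a}\int a\,\D_0b
\end{equation}
for compactly supported $b$.

Khudaverdian's theorem~\cite{khud} says that $\D_0$ is canonical on
half-densities. That is, if $\Psi$ is a bracket-preserving diffeomorphism
between open subsets of $\R^{k|k}$, then
\begin{equation}\label{eqcanonical}
    \D_0(j\,\Psi^*a)=j\,\Psi^*(\D_0a),\qquad j=|\Ber d\Psi|^{1/2}.
\end{equation}
If $\Psi$ is the cotangent lift of a diffeomorphism $\beta$ between open
subsets of $\R^k$, then $j=|\det d\beta|$.

\begin{lm}\label{lmmoser}
Let $g_0,g_1$ be positive functions with $\D_0g_0=0$ and $g_1-g_0=\D_0b$,
where $b$ is odd. Put $g_s=g_0+s(g_1-g_0)$ and $H_s=-b/g_s$. Wherever the
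flow exists, the operator $U_1$ of~\eqref{equ} commutes with $\D_0$ and
satisfies
\[
    U_1(g_1a)=g_0\,\f_1^*a .
\]
\end{lm}
\begin{proof}
The first assertion is Lemma~\ref{lmtransport}. Since $\D_0g_s=0$, we have
$[\D_0,H_s]g_s=\D_0(H_sg_s)=-\frac{d}{ds}g_s$. Hence $U_sg_s$ is
independent of $s$, and $U_1(g_1a)=(U_1g_1)\,\f_1^*a=g_0\,\f_1^*a$.
\end{proof}

\section{Realization in flat space: main results}

In this section $M$ is connected of dimension $m|n$, and $d=m+n$.

\subsection{Arbitrary odd Laplace operators}\label{subsecgeneral}

We first remove the topology of $M$.

\begin{lm}\label{lmcover}
There is a surjective local diffeomorphism $\R^{m|n}\to M$.
\end{lm}
\begin{proof}
It suffices to find a surjective local diffeomorphism from $\R^m$ to the
underlying manifold $M_0$. Indeed, pulling back the structure sheaf gives a
supermanifold over $\R^m$. It is split by Batchelor's
theorem~\cite{batchelor}, and hence isomorphic to $\R^{m|n}$.

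For $m\leq1$ the claim is clear, so let $m\geq2$. Fix a complete Riemannian
metric. Cover $M_0$ by the interiors of countably many closed embedded
normal tubes, of radii $\varepsilon_i$, around short geodesic segments.
Join these segments one after another into an immersed curve
$\gamma\colon\R\to M_0$, the $i$-th segment being $\gamma([2i,2i+1])$.

The normal exponential map of $\gamma$ is a map $\R\times\R^{m-1}\to M_0$.
It is a local diffeomorphism on an open set containing $\R\times0$ and the
closed cylinders of radii $\varepsilon_i$ over the intervals $[2i,2i+1]$.
By a partition of unity, this open set contains a tube
$\{(s,v):|v|<\varepsilon(s)\}$, with $\varepsilon$ smooth and positive,
which contains all the cylinders. The tube is diffeomorphic to $\R^m$ and
maps onto $M_0$.
\end{proof}

\begin{thm}\label{thmgeneral}
Let $\D$ be an odd Laplace operator on $M$. There are a surjective
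submersion $\phi\colon\R^{d|d}\to M$, a positive function $g$ and an odd
function $\nu$ such that
\begin{equation}\label{eqgeneral}
    \D_0(g\,\phi^*f)=g\,\phi^*(\D f)+\nu\,g\,\phi^*f
\end{equation}
for all $f\in\fun(M)$. Equivalently, $\D_{\bmu}\phi^*=\phi^*\D$ for the
volume form $\bmu=g^2D(x,\theta)$.
\end{thm}

Taking $f=1$ shows that $\nu=g^{-1}\D_0g$, so the two formulations agree
by~\eqref{eqchange}.

\begin{proof}
Differential operators pull back along local diffeomorphisms. By
Lemma~\ref{lmcover} we may therefore assume that $M=\R^{m|n}$, with
coordinates $z^a$ of parities $\tilde a$.

Let $W$ have coordinates $y^a$ of parity $\tilde a$ and $\eta_a$ of parity
$\tilde a+1$, and let $\D_0=\sum\p_{y^a}\p_{\eta_a}$. In each term one
derivative is even and the other is odd, so this is $\R^{d|d}$ with its
flat operator. On $M\times W$ consider
\begin{equation}\label{eqdh}
    \DD=\D_0-\D,\qquad H=\sum_a(-1)^{\tilde a}\eta_az^a .
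\end{equation}
Then $\DD$ is an odd Laplace operator with $\DD^2=\D^2$, and $H$ is odd.

\smallskip
\textit{Step 1: the map.} We have $[\D_0,H]=\sum z^a\p_{y^a}$, while
$[\D,H]=\sum\pm\eta_a[\D,z^a]$ vanishes at $\eta=0$ and involves neither
$y$ nor derivatives along $W$. So the flow of $X_H$, taken for the bracket
of $\DD$, has the form
\[
    \f_s(z,y,\eta)=\Bigl(z_s,\ y+\int_0^sz_r\,dr,\ \eta\Bigr),
    \qquad z_s=z_s(z,\eta),\quad z_s(z,0)=z .
\]
It exists for $0\leq s\leq1$ on a neighborhood of $\{\eta=0\}$.

Let $C=\{y=0\}\subset M\times W$, with coordinates $(z,\eta)$, and let
$\psi$ be the composition of $\f_1|_C$ with the projection to $W$:
\[
    \psi(z,\eta)=\Bigl(\int_0^1z_s\,ds,\ \eta\Bigr).
\]
This map preserves $\eta$, and on $\{\eta=0\}$ it is the identity $y=z$.
Hence it is a diffeomorphism from a connected neighborhood
$\Omega\subset C$ of $\{\eta=0\}$ onto a neighborhood $P\subset W$ of
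$\{\eta=0\}$. Thus $\Gamma=\f_1(\Omega)$ is the graph of the map
\begin{equation}\label{eqphi}
    \phi=z_1\circ\psi^{-1}\colon P\to M .
\end{equation}
Since $\phi$ is the identity on $\{\eta=0\}$, it is surjective, and it is a
submersion once $P$ is small enough.

\smallskip
\textit{Step 2: an integral identity.} Fix a positive function $u$ on $M$.
Moving the derivatives to the left, write
\begin{equation}\label{eqkappa}
    u\,\D=u\,\kappa+\sum_a\p_{z^a}\circ R^a ,
\end{equation}
where $\kappa$ is an odd function and the $R^a$ are differential operators
on $M$. Also $u\,\D_0=\sum\p_{\eta_a}\circ u\,\p_{y^a}$. All the fields
$\p_{z^a}$ and $\p_{\eta_a}$ are tangent to $C$. Hence
\begin{equation}\label{eqstokes}
    \int_\Omega u\,\DD A=-\int_\Omega u\,\kappa A
\end{equation}
for every function $A$ near $\Omega$ whose support meets $\Omega$ in a
compact set. Here and below, integrals are taken with the coordinate volume
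elements.

Let $f\in\fun(M)$, let $h$ have compact support in $P$, and put $\Phi=fh$.
Let $U_1$ and $c$ be as in Lemma~\ref{lmtransport}, applied to $\DD$ and
the constant family $H$. The support of $A=U_1\Phi$ meets $\Omega$ inside
$\psi^{-1}(\supp h)$. So~\eqref{eqtransport} and~\eqref{eqstokes} give
\begin{equation}\label{eqgauge}
    \int_\Omega u\,U_1(\DD\Phi)=-\int_\Omega u\,(\kappa+c)\,U_1\Phi .
\end{equation}

\smallskip
\textit{Step 3: change of variables.} Define functions on $P$ by
\begin{equation}\label{eqgnu}
    g=\frac{u\,J_1|_\Omega}{\Ber d\psi}\circ\psi^{-1},\qquad
    \nu=-(\kappa+c)|_\Omega\circ\psi^{-1}.
\end{equation}
The function $g$ is invertible and equals $u$ on $\{\eta=0\}$, so it is
positive. We have $\DD\Phi=(-1)^{\tilde f}f\,\D_0h-(\D f)h$. After the
substitution $\psi$, equation~\eqref{eqgauge} becomes
\[
    (-1)^{\tilde f}\int_P g\,\phi^*f\,\D_0h-\int_P g\,\phi^*(\D f)\,h
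    =\int_P\nu\,g\,\phi^*f\,h .
\]
By~\eqref{eqgreen}, the first term equals $\int_P\D_0(g\,\phi^*f)\,h$.
Since $h$ is arbitrary, \eqref{eqgeneral} holds on $P$.

Finally, the underlying manifold of $P$ is a neighborhood of
$\R^m\times0$ in $\R^m\times\R^n$. Shrink it to a tube of variable radius,
which is diffeomorphic to $\R^d$. Let $\Psi\colon\R^{d|d}\to P$ be the
cotangent lift of such a diffeomorphism. By~\eqref{eqcanonical}, the triple
$(\phi\circ\Psi,\ j\,\Psi^*g,\ \Psi^*\nu)$ satisfies~\eqref{eqgeneral} on
$\R^{d|d}$.
\end{proof}

\begin{rem}\label{remnu}
Formula~\eqref{eqgnu} separates two reasons why $g$ may fail the quantum
master equation $\D_0g=0$. The term $c$ is the integral of $\D^2H$ along
the flow. The term $\kappa$ vanishes exactly when the volume form $u\,Dz$
is \textit{invariant}, meaning that $\int(\D f)\,u\,Dz=0$ for all compactly
supported $f$. For $\D=\D_{\bro}$ the form $\bro$ is invariant. So if
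$\D_{\bro}^2=0$, we can achieve $\nu=0$.
\end{rem}

\subsection{Operators of square zero}

\begin{de}
A \textit{flat realization} of a BV operator $\D$ on $M$ is a submersion
$\phi$ from an open subset of $\R^{k|k}$ to $M$ such that
$\D_0\phi^*=\phi^*\D$. To \textit{stabilize} $\phi$ is to compose it with a
projection $\R^{k+l|k+l}\to\R^{k|k}$ that forgets $l$ Darboux pairs.
\end{de}

\begin{thm}\label{thmmain}
Let $L$ be an odd differential operator of order $\leq2$ on $M$ with
$L^2=0$, and let $k=m+n+1$. There are a surjective submersion
$\phi\colon\R^{k|k}\to M$ and a positive function $g$ such that
\begin{equation}\label{eqmain}
    \D_0(g\,\phi^*f)=g\,\phi^*(Lf)\qquad\text{for all } f\in\fun(M).
\end{equation}
If $L1=0$, one can take $g=1$. Thus every BV operator on $M$ has a
surjective flat realization defined on the whole of $\R^{k|k}$, and
$\phi^*$ is an embedding of BV algebras.
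\end{thm}
\begin{proof}
Write $L=\D+F$ and apply Theorem~\ref{thmgeneral} to $\D$. Put
$Tf=g\,\phi^*f$ and $T_1=\D_0T-TL$. By~\eqref{eqgeneral},
\[
    T_1f=(\nu-\phi^*F)\,g\,\phi^*f .
\]
Since $\D_0^2=0$ and $L^2=0$, we have $\D_0T_1=-T_1L$.

Add an even coordinate $t$ and an odd coordinate $\tau$. The flat operator
on $\R^{d|d}\times\R^{1|1}=\R^{k|k}$ is $\hat\D_0=\D_0+\p_t\p_\tau$. For a
function $a$ independent of $t$ and $\tau$,
\begin{equation}\label{eqhomotopy}
    \hat\D_0(t\tau a)=a-t\tau\,\D_0a .
\end{equation}
Put $\hat T=T-t\tau\,T_1$. Then
\[
    \hat\D_0\hat T=\D_0T-T_1+t\tau\,\D_0T_1=TL-t\tau\,T_1L=\hat TL .
\]
Moreover $\hat Tf=\hat g\,\phi^*f$, where
$\hat g=\bigl(1-t\tau(\nu-\phi^*F)\bigr)g$ is positive and $\phi$ is now
regarded as a map on $\R^{k|k}$. This proves~\eqref{eqmain}.

Suppose now that $F=0$, so that $\hat g=g-t\tau\,\D_0g$. Let
$r(x)=g(x,0)$, a positive function on $\R^d$. Clearly $\hat\D_0r=0$, and
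by~\eqref{eqhomotopy}
\[
    \hat g-r=\hat\D_0b,\qquad b=t\tau\,(g-r).
\]
Apply Lemma~\ref{lmmoser} with $g_0=r$ and $g_1=\hat g$. Every term of $b$
has degree at least three in the odd coordinates. Hence the fields
$X_{H_s}$ induce the zero field on the underlying $\R^k$, and their flow
consists of globally defined diffeomorphisms. The operator $U_1\hat T$
still intertwines $L$ with $\hat\D_0$, and it sends $f$ to
$r\,(\phi\circ\f_1)^*f$.

It remains to remove the factor $r$. Let $\Psi$ be the cotangent lift of
the diffeomorphism $(x,t)\mapsto(x,\,t/r(x))$ of $\R^k$.
In~\eqref{eqcanonical} we then have $j=1/r$, so $j\,\Psi^*r=1$. Therefore
$\phi\circ\f_1\circ\Psi$ is a surjective flat realization.
\end{proof}

\subsection{The dimension is optimal}

\begin{lm}\label{lmsection}
Let $\phi$ be a submersion from a neighborhood of a point $w\in\R^{d|d}$ to
$M$. After an affine change of the $x^i$ and the dual linear change of the
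$\theta_i$, the point $w$ is the origin and $\phi$ restricts to a local
diffeomorphism at $w$ on
\[
    \Lambda=\{x^{m+1}=\dots=x^d=0,\ \ \theta_1=\dots=\theta_m=0\}.
\]
\end{lm}
\begin{proof}
The kernel of $d\phi$ at $w$ is $K_0\oplus K_1$, where $K_0\subset\R^d$ has
dimension $n$ and $K_1\subset(\R^d)^*$ has dimension $m$. A generic
$m$-plane $\Sigma\subset\R^d$ is complementary to $K_0$ and has annihilator
complementary to $K_1$. Make $\Sigma$ the plane of the first $m$
coordinates.
\end{proof}

Such changes of coordinates preserve $\D_0$.

\begin{prop}\label{propsharp}
If a BV operator has a flat realization with $k\leq m+n$, then it has an
invariant volume form near every point of the image. Consequently, for all
$m,n\geq1$ the number $k=m+n+1$ in Theorem~\ref{thmmain} cannot be lowered,
even for germs.
\end{prop}
\begin{proof}
Stabilizing, we may assume that $k=d$. Choose a piece of $\Lambda$ as in
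Lemma~\ref{lmsection}, which $\phi$ maps diffeomorphically onto an open set
$O\subset M$. In each term of $\D_0$, one of the two derivatives is tangent
to $\Lambda$. Hence for $f$ with compact support in $O$,
\[
    \int_\Lambda\phi^*(\D f)=\int_\Lambda\D_0\phi^*f=0 ,
\]
the integrals being taken over this piece. So the coordinate volume form of
$\Lambda$ gives an invariant volume form on $O$.

Now let $z$ be an even and $\zeta$ an odd coordinate on $\R^{m|n}$, and
take the BV operator $\D=\zeta z\,\p_z$. Invariance of a volume form with
coefficient $u$ means that $\zeta\,\p_z(zu)=0$. At $z=0$ this reads
$\zeta u=0$, which is impossible for invertible $u$.
\end{proof}

\subsection{Uniqueness}

Fix a point of $M$ and coordinates $z^a$ vanishing at it. Let
$\phi_{\mathrm{st}}\colon(W,0)\to(M,0)$ be the germ of the
map~\eqref{eqphi}. It depends only on the bracket and the coordinates. In
this subsection all spaces and maps are germs.

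\begin{lm}\label{lmpoisson}
Let $V$ be odd symplectic of dimension $k|k$, with $k\geq d$, and let
$\phi\colon V\to M$ be a Poisson submersion. There is a bracket-preserving
isomorphism $W\times\R^{k-d|k-d}\to V$ that turns $\phi$ into the
composition of the projection to $W$ with $\phi_{\mathrm{st}}$.
\end{lm}
\begin{proof}
Suppose first that $k=d$. By the Darboux theorem (see~\cite{khud}) and
Lemma~\ref{lmsection}, we may assume that $V=\R^{d|d}$ and that
$\phi|_\Lambda$ is an isomorphism. Give $V\times W$ the bracket of
$\D_0^W-\D_0^V$. Then $\phi\times\id\colon V\times W\to M\times W$ is a
Poisson map for the bracket of $\DD$. So the Hamiltonian flow $\f'_s$ of
$(\phi\times\id)^*H$ covers the flow $\f_s$ of $H$. Both flows fix the
origin.

The submanifold $C'=\Lambda\times\{y=0\}$ is mapped isomorphically onto
$C$. Hence $\f'_1(C')$ is mapped isomorphically onto $\Gamma$, and it is
the graph of a map $\Psi\colon W\to V$ with
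$\phi\circ\Psi=\phi_{\mathrm{st}}$.

The ideal of $C'$ is closed under the bracket. By Lemma~\ref{lmtransport},
so is the ideal of the graph of $\Psi$. Applied to the functions
$a-\Psi^*a$, where $a\in\fun(V)$, this says that $\Psi$ is a Poisson map.
As the bracket of $V$ is non-degenerate, $\Psi$ is a submersion, and so an
isomorphism.

Now let $k>d$. The fields $X_{\phi^*z^a}$ are independent and span an
involutive distribution. Their common first integrals form an algebra $B$
that is closed under the bracket. By the Frobenius theorem, $B$ is the
algebra of functions on a germ of total dimension $2k-d>k$. The
differentials of its elements at the origin therefore cannot span an
isotropic subspace. So there is an odd $v\in B$ such that the even field
$X_v$ does not vanish at the origin of that germ. Rectifying it, we find an
even $q\in B$ with $X_vq=1$ and $q(0)=0$.

Put $a=X_qq$, an odd element of $B$. By~\eqref{eqjacobi} we have
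$X_vv=X_aa=0$, $X_qv=1$ and $[X_v,X_q]=0$, whence $X_va=0$. Also
$2X_q^2=-X_a$. Applying this to $q$ gives $2X_qa=-X_qa$, so $X_qa=0$. It
follows that $q'=q-\frac12va$ satisfies $X_vq'=1$ and $X_{q'}q'=0$.

Thus $(q',v)$ is a Darboux pair lying in $B$. The fields $X_{q'}$ and $X_v$
commute with each other and with themselves. By the Frobenius theorem they
split $V$ as a Poisson product $V'\times\R^{1|1}$, where the functions on
$V'$ are those annihilated by both fields. These include all $\phi^*f$, so
$\phi$ factors through $V'$. We conclude by induction on $k$.
\end{proof}

\begin{thm}\label{thmunique}
Let $\phi_i\colon(\R^{k_i|k_i},0)\to(M,0)$, $i=1,2$, be germs of flat
realizations of the same BV operator. Stabilize both to dimension $k|k$,
where $k=\max(k_1,k_2,m+n)+1$. Then there is a germ of diffeomorphism
$\Theta$ of $(\R^{k|k},0)$ such that
\[
    \D_0\Theta^*=\Theta^*\D_0,\qquad \phi_2\circ\Theta=\phi_1 .
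\]
\end{thm}
\begin{proof}
First stabilize to dimension $k-1$. Flat realizations are Poisson maps, so
Lemma~\ref{lmpoisson} gives a bracket-preserving $\Psi$ with
$\phi_2\circ\Psi=\phi_1$. Let $j$ be as in~\eqref{eqcanonical}. Then
$\D_0j=0$, and
\[
    \D_0(j\,\phi_1^*f)=j\,\Psi^*\D_0\phi_2^*f=j\,\phi_1^*(\D f)
    =j\,\D_0\phi_1^*f .
\]
By~\eqref{eqxf}, this means that $X_j\phi_1^*f=0$.

Add the last pair $t,\tau$ and extend $\Psi$ by the identity.
By~\eqref{eqhomotopy}, $j-1=\D_0b$ for $b=t\tau(j-1)$. Apply
Lemma~\ref{lmmoser} with $g_0=1$ and $g_1=j$. The Hamiltonians $H_s$ vanish
to second order at the origin, so their flow fixes the origin and exists
near it for $0\leq s\leq1$. They are functions of $t$, $\tau$ and $j$, so
$X_{H_s}\phi_1^*f=0$ and $\phi_1\circ\f_1=\phi_1$.

Put $\Theta=\Psi\circ\f_1$. Then $\phi_2\circ\Theta=\phi_1$. The operator
$\Theta^*$ sends $a$ to $U_1(j\,\Psi^*a)$, so it is a composition of two
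operators commuting with $\D_0$.
\end{proof}

Theorems~\ref{thmmain} and~\ref{thmunique} identify the local theory of BV
operators with the theory of certain subalgebras of one model. These are
the algebras of all functions of a system of independent functions on
$(\R^{k|k},0)$ that are stable under $\D_0$, taken up to stabilization and
automorphisms of $\D_0$. We make no claim of global uniqueness.

\section{Master groupoid and modular class}

In this section $M$ is a connected odd Poisson manifold with a volume form
$\bro$.

\subsection{Reduction to the symplectic case}

\begin{cor}\label{corgroupoid}
Let $\phi$, $\bmu$ and $\nu$ be given by Theorem~\ref{thmgeneral} for
$\D_{\bro}$.
\begin{enumerate}
\item The modular field $\D_{\bro}^2$ is the projection under $\phi$ of the
Hamiltonian field $-X_\nu$.
\item The map $h^2\bro\mapsto(\phi^*h)^2\bmu$ embeds the master groupoid of
$M$ as a full subgroupoid of the master groupoid of $\R^{d|d}$. In
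particular, it is injective on orbits.
\end{enumerate}
\end{cor}
\begin{proof}
We have $\D_{\bmu}=g^{-1}\circ(\D_0-\nu)\circ g$. By~\eqref{eqlsquare}, the
vector field $\D_{\bmu}^2$ equals $-X_\nu$. Since
$\D_{\bmu}^2\phi^*=\phi^*\D_{\bro}^2$, the first assertion follows.

By~\eqref{eqchange}, $\phi^*$ intertwines the Laplacians of $h^2\bro$ and
of $(\phi^*h)^2\bmu$ for every positive $h$. As $\phi^*$ is injective, a
positive function solves the master equation for the first operator if and
only if its pull-back solves it for the second.
\end{proof}

\subsection{What the modular class obstructs}

Identify half-densities on $M$ with functions by means of $\bro^{1/2}$. The
self-adjoint odd operators of order $\leq2$ on half-densities that generate
the bracket are then the operators $\D_{\bro}+F$ with $F$ an odd function.
Their relation to the modular class through~\eqref{eqlsquare} is explained
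in~\cite{kp}. For such an operator $L$, equation~\eqref{eqmain} says that
$L$ is the restriction of the canonical operator on half-densities to the
half-densities $g\,\phi^*f\,D(x,\theta)^{1/2}$.

\begin{thm}\label{thmmodular}
The following conditions are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The modular class of $M$ vanishes.
\item[\textup{(b)}] Some operator $L=\D_{\bro}+F$
satisfies~\eqref{eqmain} for a surjective submersion
$\phi\colon\R^{k|k}\to M$ and a positive function $g$.
\item[\textup{(c)}] The product of $M$ with the odd symplectic plane
$\R^{1|1}$ has a volume form whose Laplacian on functions has square zero.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a), so that $\D_{\bro}^2=-X_F$ with $F$ odd. The modular field
preserves $\bro$, hence $\D_{\bro}F=\frac12\Div_{\bro}X_F=0$.
By~\eqref{eqlsquare}, $L=\D_{\bro}+F$ has square zero, and
Theorem~\ref{thmmain} gives (b).

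To obtain (c), put $\hat\bro=\bro\,D(t,\tau)$. Then
$\D_{\hat\bro}=\D_{\bro}+\p_t\p_\tau$, and $\hat L=\D_{\hat\bro}+F$ has
square zero. The positive function $h=\hat L(t\tau)=1-t\tau F$ satisfies
$\hat Lh=0$. By~\eqref{eqchange},
$\D_{h^2\hat\bro}=h^{-1}\circ\hat L\circ h$, which has square zero.

If (b) holds, then $L^2=0$, and~\eqref{eqlsquare} gives
$\D_{\bro}^2=-X_F$. If (c) holds, then the modular class of the product
vanishes, so $\D_{\bro}^2=\D_{\hat\bro}^2=X_G$ for a function $G$ on the
product. The restriction of $G$ to $t=\tau=0$ is a Hamiltonian for
$\D_{\bro}^2$ on $M$. In both cases we get (a).
\end{proof}

The factor $\R^{1|1}$ in (c) is necessary, even locally.

\begin{ex}\label{exorbit}
On $\R^{1|2}$ with even coordinate $z$ and odd coordinates $\alpha,\beta$,
put $E=z\p_z$ and
\[
    A=z^2\bigl(E-\tfrac12+4\beta\p_\beta\bigr),\qquad
    B=\beta\,\bigl(E-\tfrac12\bigr)\bigl(E+\tfrac32\bigr),\qquad
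    L=\p_\alpha A+B .
\]
Using $E\circ z^2=z^2(E+2)$, we find
\[
    AB=\beta z^2\bigl(E-\tfrac12\bigr)\bigl(E+\tfrac32\bigr)
    \bigl(E+\tfrac72\bigr)=BA .
\]
Hence $L^2=\p_\alpha(AB-BA)=0$. Since $L1=-\frac34\beta$, the operator
$\D=L+\frac34\beta$ is an odd Laplace operator. Its bracket is given by
\[
    X_z=z^3\p_\alpha+2\beta z^2\p_z,\qquad
    X_\alpha=z^3\p_z+4z^2\beta\p_\beta,\qquad
    X_\beta=-4z^2\beta\p_\alpha .
\]
The values of $\D$ on $z,\alpha,\beta$ are $2\beta z$, $-\frac12z^2$, $0$.
These are one half of the divergences of the three fields for the
coordinate volume form $\bro$. So $\D=\D_{\bro}$, and
by~\eqref{eqlsquare} \textit{the modular class vanishes}.

However, \textit{no volume form near $z=0$ has a Laplacian of square zero}.
Suppose that $h^2\bro$ is such a form, and put $G=h^{-1}Lh$.
By~\eqref{eqchange}, $\D_{h^2\bro}=h^{-1}\circ(L-G)\circ h$. So
$(L-G)^2=0$, which forces $X_G=0$ and in particular $X_\alpha G=0$. Write
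$G=a(z)\alpha+b(z)\beta$. The coefficient of $\beta$ in $X_\alpha G$ is
$z^2(zb'+4b)$, whence $b(0)=0$. On the other hand, $Ah$, $Eh$ and $E^2h$
vanish at $z=0$. Therefore $G|_{z=0}=-\frac34\beta$ and $b(0)=-\frac34$, a
contradiction.
\end{ex}

\section{Comparison with even Poisson and Riemannian geometry}

\subsection{Even Poisson structures and Lie algebroids}

For an even Poisson bracket, a change of volume form changes the modular
field by an arbitrary Hamiltonian field. So Weinstein's modular class
vanishes exactly when some volume form has zero modular
field~\cite{weinstein:modular}. In the odd case only Hamiltonians of the
form $h^{-1}\D_{\bro}h$ are available. Example~\ref{exorbit} shows that
they do not suffice, and Theorem~\ref{thmmodular} restores the analogy
after one stabilization.

The standard BV algebras of Poisson geometry fall under
Theorem~\ref{thmmain}. The differential forms on a connected
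$m$-dimensional Poisson manifold, with the Koszul operator~\cite{koszul},
embed in the multivector fields on $\R^{2m+1}$. For a Lie algebroid of rank
$n$ over a connected $m$-dimensional base, the algebra of multisections
with any generator of square zero (see~\cite{xu}) embeds in the multivector
fields on $\R^{m+n+1}$. The theorem asserts that these embeddings preserve
parity; it says nothing about the $\mathbb Z$-grading. In these linear
cases the bracket is also realized by invariant multivector fields on a
local Lie groupoid. The content of Theorem~\ref{thmmain} is that no
linearity is needed.

\subsection{Laplacians in Riemannian geometry}

The analogy with Riemannian geometry observed in~\cite{kv} can be read as
an inclusion. Let $L_1,\dots,L_n$ be operators of order $\leq2$ on a
connected $m$-dimensional manifold $N$. On $N\times\R^{0|n}$, with odd
coordinates $\zeta^i$, put $L=\sum\zeta^iL_i$. Then
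\[
    L^2=\sum_{i<j}\zeta^i\zeta^j\,[L_i,L_j].
\]
So Theorem~\ref{thmmain} applies to every commuting family of second order
operators, and in particular to any Laplace--Beltrami operator.

\begin{ex}
For $\D=\zeta\,\p_z^2$ on $\R^{1|1}$, the construction of
subsection~\ref{subsecgeneral} with $u=1$ gives $g=1$, $\nu=0$ and
\[
    \phi^*z=x^1+\theta_1\theta_2,\qquad \phi^*\zeta=\theta_2
\]
on $\R^{2|2}$. Indeed, $\D_0f(x^1+\theta_1\theta_2)=\theta_2f''(x^1)$. Thus
the ordinary second derivative is the divergence of the multivector field
$f+f'\,\p_1\wedge\p_2$.
\end{ex}

\end{document}
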